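\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hom}{\text{\sffamily\upshape Hom}}
\newcommand{\DD}{\text{\sffamily\upshape D}}
\newcommand{\bg}{\boldsymbol{\tfrac{1}{g}}}
\DeclareMathOperator{\supp}{supp}

\title{Cliques, stochastic matrices and projected $\Hom$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof, and a correction, of Pfeifle's characterization of
  the graphs~$H$ for which the canonical projection of $\Hom(K_g,H)$ is a
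  non-empty polytopal complex. His condition $\omega(H)=g$ is sufficient but
  not necessary: for $g\ge2$, the exact condition is
  $\omega(H)\in\{g,g+1\}$. The proof counts the non-zero entries of one doubly
  stochastic matrix. We also identify an extra requirement, on the projection
  of $\Hom_+(K_g,H)$, under which $\omega(H)=g$ does become necessary.
\end{abstract}

\maketitle

\section{Introduction}

A map between the vertex sets of two graphs $G$ and~$H$ is called a
\emph{homomorphism} if it sends edges to edges. These maps are the vertices of
a polytopal complex $\Hom(G,H)$, whose cells arise by allowing each vertex
of~$G$ a whole set of images. Babson and Kozlov used this complex and its
simplicial companion $\Hom_+(G,H)$ to bound chromatic numbers from
below~\cite{BK06,BK07}.

Pfeifle~\cite{Pfeifle} showed that the two complexes are related by the
\emph{polyhedral Cayley trick}~\cite{Sturmfels,HRS}, and introduced a linear
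projection~$\pi$ of both to~$\RR^{V(H)}$. We begin by writing his construction
in coordinates, which reduces this relation to a substitution
(Theorem~\ref{thm:cayley}).

Our main subject is his characterization of when the projected cells again
form a complex, for $G=K_g$. According to \cite[Theorem~3.6]{Pfeifle}, the
equality $\omega(H)=g$, where $\omega$~is the clique number, is necessary and
sufficient for $\pi\Hom(K_g,H)$ and $\pi\Hom_+(K_g,H)$ to be non-empty
complexes, polytopal and simplicial respectively. \emph{As stated, the
necessity is false}: the hexagon $\Hom(K_2,K_3)$ projects onto the boundary of
a triangle (Example~\ref{ex:triangle}). In Theorem~\ref{thm:main} we prove the
sufficiency in full and determine the correct converse. For $g\ge2$, the
projections are non-empty complexes exactly when $\omega(H)$ is $g$ or~$g+1$.
If we require in addition that $\pi$~distinguish the $S_g$-orbits of
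transversal simplices, the condition becomes exactly $\omega(H)=g$. For $g=1$
there is no condition at all.

The argument in~\cite{Pfeifle} places the projected cells in a hypersimplex,
extracts a circuit from a bad intersection, turns the two halves of the
circuit into multipartite graphs, and compares these by means of induced
$\Hom$-complexes. We need none of these steps. A point common to two cells
gives a doubly stochastic $g\times g$ matrix with at most $\omega(H)$ non-zero
entries. If $\omega(H)\le g+1$, this must be a permutation matrix, and the
permutation tells us the common face.

Two ingredients have precedents in~\cite{Pfeifle}: Proposition~3.4 there
builds a clique from representatives of the parts of one cell, and Remark~4.2
intersects cells of dissection complexes part by part after a permutation. Our
count of matrix entries is the first step of a familiar proof of Birkhoff's
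theorem~\cite{Birkhoff}, and recording how the blocks of two partitions meet
is a standard device; see for instance \cite[Section~2.2]{AEP}. Among later
work, ordered and directed variants of $\Hom$-complexes are related to mixed
subdivisions in~\cite{DE,DS}, and quotients of induced $\Hom$-complexes are
studied up to homotopy in~\cite{BSN}. We know of no other proof of the
characterization, and of no earlier correction. None of the results just cited
is used below.

Finally, in Section~\ref{sec:dissections} we apply the theorem to dissections
of a convex polygon, where the value $\omega(H)=g+1$ yields a second family of
complexes.

\section{$\Hom$-complexes and the Cayley trick in coordinates}

\subsection{The complexes}

All graphs are finite and loopless and have at least one vertex. Let
$V(G)=[g]$ and $V(H)=[h]$. For $x\in\RR^h$ and $A\subseteq[h]$, write
$x(A)=\sum_{v\in A}x_v$ and $\supp x=\{v:x_v\ne0\}$, and let
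\[
  \Delta_A \ = \ \{x\in\RR^h_{\ge0} : \supp x\subseteq A,\ x(A)=1\}
\]
be the simplex with vertices $e_v$, $v\in A$. A \emph{polytopal complex} is a
finite set of non-empty polytopes that is closed under taking non-empty faces,
and in which any two members are disjoint or intersect in a face of both.

Call a tuple $\sigma=(\sigma_1,\dots,\sigma_g)$ of subsets of~$[h]$
\emph{admissible} if, for every edge $ij$ of~$G$, each vertex in~$\sigma_i$ is
adjacent in~$H$ to each vertex in~$\sigma_j$. An admissible tuple is
\emph{transversal} if none of its \emph{parts}~$\sigma_i$ is empty. We put
$V_\sigma=\sigma_1\cup\dots\cup\sigma_g$ and
\begin{equation}\label{eq:join}
  J_\sigma \ = \ \Big\{(y_1,\dots,y_g,t)\in(\RR^h_{\ge0})^g\times\RR^g :
  \supp y_i\subseteq\sigma_i,\ \ y_i(\sigma_i)=t_i,\ \
  \textstyle\sum_i t_i=1\Big\}.
\end{equation}
This is the join of the $\Delta_{\sigma_i}$, realized as a Cayley embedding as
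in~\cite{Pfeifle}. Indeed, it is the simplex with vertices
$(0,\dots,e_v,\dots,0,e_i)$, where $v\in\sigma_i$ and $e_v$~occupies the
$i$-th block; the entries of the~$y_i$ are its barycentric coordinates.

\begin{definition} \cite{BK06,BK07,Pfeifle}
  \begin{compactenum}[\upshape(a)]
  \item $\Hom(G,H)$ consists of the products
    $\Delta_{\sigma_1}\times\dots\times\Delta_{\sigma_g}$ with
    $\sigma$~transversal.
  \item $\Hom_+(G,H)$ consists of the non-empty simplices~$J_\sigma$ with
    $\sigma$~admissible.
  \item $\Hom_+^t(G,H)$ consists of the \emph{transversal simplices}, that is,
    the $J_\sigma$ with $\sigma$~transversal, together with their non-empty
    faces.
  \end{compactenum}
\end{definition}

\subsection{Slices and projections}

Let $\bg=(\frac1g,\dots,\frac1g)\in\RR^g$, let $L$ be the affine subspace
given by $t=\bg$, and define
\[
  \pi_\Box(y_1,\dots,y_g,t) \ = \ (y_1+\dots+y_g,\,t), \qquad
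  \pi(y_1,\dots,y_g,t) \ = \ y_1+\dots+y_g .
\]
The following statement is \cite[Theorem~2.7]{Pfeifle}.

\begin{theorem}\label{thm:cayley}
  Slicing either $\Hom_+(G,H)$ or $\Hom_+^t(G,H)$ with~$L$ gives the copy
  $\frac1g\Hom(G,H)\times\bg$ of $\Hom(G,H)$. For every admissible~$\sigma$,
  the polytope $\pi_\Box(J_\sigma)$ is spanned by vertices of
  $\Delta_{[h]}\times\Delta_{[g]}$, and
  $\pi_\Box(J_\sigma\cap L)=\pi_\Box(J_\sigma)\cap\pi_\Box(L)$.
\end{theorem}

\begin{proof}
  Substituting $t=\bg$ in~\eqref{eq:join} gives
  $J_\sigma\cap L=
  \frac1g(\Delta_{\sigma_1}\times\dots\times\Delta_{\sigma_g})\times\bg$,
  which is non-empty exactly when $\sigma$~is transversal. The map~$\pi_\Box$
  sends the vertices of~$J_\sigma$ to points $(e_v,e_i)$. Since it does not
  change~$t$, it commutes with imposing $t=\bg$.
\end{proof}

We identify $\Hom(G,H)$ with this slice. For each of the three complexes, the
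prefix~$\pi$ denotes the set of images of its cells. Thus the members of
$\pi\Hom(G,H)$ are, up to a common factor~$\frac1g$ that we drop from now on,
the Minkowski sums
\[
  P_\sigma \ = \ \Delta_{\sigma_1}+\dots+\Delta_{\sigma_g},
  \qquad \sigma\text{ transversal},
\]
while $\pi(J_\sigma)=\Delta_{V_\sigma}$ for every admissible~$\sigma$.

\section{The case of a complete graph}

\subsection{The projected cells}

Let $G=K_g$. The symmetric group~$S_g$ acts on admissible tuples by
renumbering their parts, and this changes neither $P_\sigma$ nor~$V_\sigma$.
Since $H$~has no loops, the parts of an admissible tuple are disjoint. Hence,
for transversal~$\sigma$,
\begin{equation}\label{eq:cell}
  P_\sigma \ = \ \{x\in\RR^h_{\ge0} : \supp x\subseteq V_\sigma,\ \
  x(\sigma_1)=\dots=x(\sigma_g)=1\}.
\end{equation}
This is the product of the simplices~$\Delta_{\sigma_i}$, so its non-empty
faces are the~$P_\rho$ with $\emptyset\ne\rho_i\subseteq\sigma_i$ for all~$i$.
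In particular, $\pi\Hom(K_g,H)$ is always closed under taking non-empty faces,
and only the intersections are at issue.

\begin{observation}\label{obs:count}
  If $\sigma$ and $\tau$ are admissible, then $\sigma_i\cap\tau_j$ is
  non-empty for at most $\omega(H)$ pairs~$(i,j)$.
\end{observation}

\begin{proof}
  Pick a vertex from each non-empty $\sigma_i\cap\tau_j$. Any two of these lie
  in different parts of~$\sigma$ or in different parts of~$\tau$, so they are
  distinct and adjacent.
\end{proof}

\subsection{When do the projected cells fit together?}

For $g=1$, all three projections consist of the faces of~$\Delta_{[h]}$, so
they are non-empty complexes for every~$H$. The remaining cases are as
follows.

\begin{theorem}\label{thm:main}
  Let $g\ge2$, and let $H$ be a graph.
  \begin{compactenum}[\upshape(i)]
  \item $\pi\Hom_+(K_g,H)$ and $\pi\Hom_+^t(K_g,H)$ are simplicial complexes.
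    The first is never empty. The second, like $\pi\Hom(K_g,H)$, is non-empty
    if and only if $\omega(H)\ge g$.
  \item $\pi\Hom(K_g,H)$ is a polytopal complex if and only if
    $\omega(H)\le g+1$.
  \item The map $J_\sigma\mapsto\pi(J_\sigma)$ is injective on $S_g$-orbits of
    transversal simplices if and only if $\omega(H)\le g$.
  \end{compactenum}
\end{theorem}

\begin{proof}
  (i) The complex $\pi\Hom_+(K_g,H)$ consists of all non-empty faces
  of~$\Delta_{[h]}$, because every tuple $(A,\emptyset,\dots,\emptyset)$ is
  admissible. Its subcomplex formed by the faces of the~$\Delta_{V_\sigma}$
  with $\sigma$~transversal is $\pi\Hom_+^t(K_g,H)$. A transversal tuple
  exists exactly when one with singleton parts does, that is, when $H$~has a
  $g$-clique.

  \smallskip
  (ii) Let $\omega(H)\le g+1$, and suppose that $P_\sigma$ meets~$P_\tau$. For
  $x\in P_\sigma\cap P_\tau$, consider the non-negative matrix
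  \[
    M(x) \ = \ \big(\,x(\sigma_i\cap\tau_j)\,\big)_{1\le i,j\le g}\,.
  \]
  Its rows and columns sum to~$1$ by~\eqref{eq:cell}, and it has at most $g+1$
  non-zero entries by Observation~\ref{obs:count}. An entry strictly between
  $0$ and~$1$ would force a second such entry in the same column. The two rows
  containing them would then have at least two non-zero entries each, and
  every other row at least one, making at least $g+2$ in all. So $M(x)$ is a
  permutation matrix.

  As $M$ is continuous and $P_\sigma\cap P_\tau$ is convex, the permutation
  does not depend on~$x$. Renumber the parts of~$\tau$ to make it the
  identity, and put $\rho_i=\sigma_i\cap\tau_i$. Then every
  $x\in P_\sigma\cap P_\tau$ satisfies $x(\rho_i)=1=x(\sigma_i)$ for all~$i$,
  and so lies in~$P_\rho$. Since $P_\rho$ is a face of both $P_\sigma$
  and~$P_\tau$, their intersection equals this common face.

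  Conversely, suppose that $1,\dots,g+2$ form a clique in~$H$, and take
  \[
    \sigma=\big(\{1,2\},\{3,4\},\{5\},\dots,\{g+2\}\big),\qquad
    \tau=\big(\{1,3\},\{2,4\},\{5\},\dots,\{g+2\}\big),
  \]
  with no singleton parts if $g=2$. Then $P_\sigma$ and $P_\tau$ are two
  different squares with the same center
  $\frac12(e_1+e_2+e_3+e_4)+e_5+\dots+e_{g+2}$. The center of a square lies in
  no proper face, so their intersection is not a common face.

  \smallskip
  (iii) Let $\omega(H)\le g$, and let $\sigma,\tau$ be transversal with
  $\pi(J_\sigma)=\pi(J_\tau)$. Then $\sigma$ and~$\tau$ partition the same set
  into $g$~parts. By Observation~\ref{obs:count}, their common refinement has
  at most $g$~parts, so it coincides with both of them up to order.
  Conversely, if $1,\dots,g+1$ form a clique, then
  $(\{1,2\},\{3\},\{4\},\dots,\{g+1\})$ and
  $(\{1,3\},\{2\},\{4\},\dots,\{g+1\})$ lie in different orbits, and both
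  simplices project onto~$\Delta_{[g+1]}$.
\end{proof}

\begin{example}\label{ex:triangle}
  Let $g=2$ and $H=K_3$. Up to order, the transversal tuples are
  $(\{u\},\{v\})$ and $(\{u\},\{v,w\})$. They give the three vertices and the
  three edges of the triangle spanned by $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$.
  Thus $\pi\Hom(K_2,K_3)$ is a non-empty polytopal complex, and
  $\pi\Hom_+(K_2,K_3)$ is the complex of faces of~$\Delta_{[3]}$, although
  $\omega(K_3)\ne2$.

  This locates the gap in the last paragraph of the proof of
  \cite[Theorem~3.6]{Pfeifle}. Two different complete $g$-partite subgraphs on
  the same vertex set need not produce a circuit, or a bad intersection: the
  segments given by $(\{1\},\{2,3\})$ and $(\{2\},\{1,3\})$ meet only in their
  common endpoint $(1,1,0)$.
\end{example}

\begin{remark}
  Theorem~\ref{thm:main} settles every case of \cite[Theorem~3.6]{Pfeifle}.
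  The ``if'' direction holds for all $g\ge1$. The ``only if'' direction fails
  precisely when $g\ge2$ and $\omega(H)=g+1$, and when $g=1$ and $H$~has an
  edge. One may also read that theorem more strictly, in the spirit of
  \cite[Theorem~3.1]{Pfeifle}, as asking that each projected transversal
  simplex represent a single $S_g$-orbit. Under this reading, parts (i)--(iii)
  prove the equivalence with $\omega(H)=g$ for all $g\ge2$.
\end{remark}

\section{Complexes of dissections}\label{sec:dissections}

Let $k\ge3$, $m\ge2$ and $N=m(k-2)+2$. The vertices of the graph $I(k,m)$ are
those diagonals of a convex $N$-gon that occur in some dissection into
$m$~convex $k$-gons, and two diagonals are adjacent if they do not cross. The
dissection complex of~\cite{Pfeifle} is
$\DD(k,m)=\pi\Hom\big(K_{m-1},I(k,m)\big)$.

\begin{proposition}
  For $g\ge1$, the projection $\pi\Hom\big(K_g,I(k,m)\big)$ is a non-empty
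  polytopal complex if and only if $g\in\{1,m-2,m-1\}$. In particular,
  $\DD(k,m)$ is one.
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:main} and the remark on $g=1$ preceding it, we only need
  to show that $\omega(I(k,m))=m-1$. Any dissection gives a clique of this
  size.

  For the upper bound, note that a polygon made of $k$-gons has $2$ sides
  modulo $k-2$. Hence each diagonal in $I(k,m)$ splits the boundary of the
  $N$-gon into two arcs of length $1$ modulo $k-2$. Now let $r$~such diagonals
  be pairwise non-crossing. They cut the $N$-gon into pieces with
  $n_0,\dots,n_r\ge3$ sides. The vertices of the $j$-th piece divide the
  boundary into $n_j$~arcs, each of length $1$ modulo $k-2$. Therefore
  $n_j\equiv N\equiv2\pmod{k-2}$, so that $n_j\ge k$, and
  \[
    (r+1)(k-2) \ \le \ \sum_{j=0}^r(n_j-2) \ = \ N+2r-2(r+1) \ = \ m(k-2).
    \qedhere
  \]
\end{proof}

\end{document}
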